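\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Quadrirational maps and pairs of conics:\\
       classification without singularity analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\a{\alpha}
\def\b{\beta}
\def\k{\varkappa}
\def\C{\mathbb C}
\def\CP{\mathbb C\mathbb P}
\def\cA{{\cal A}}
\def\cT{{\cal T}}
\def\I{{\rm I}}
\def\II{{\rm II}}
\def\III{{\rm III}}
\def\IV{{\rm IV}}
\def\V{{\rm V}}
\def\itbf{\itshape\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the Adler--Bobenko--Suris classification
of quadrirational maps of subclass [2:2] on $\CP^1\times\CP^1$. The function
field of such a map carries two involutions. They show directly that the map
comes from a pair of conics, and the five normal forms are then read off from
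two equations for $x+u$ and $xu$. No analysis of singularities is needed. The
description of the maps by their singularity data and the Yang--Baxter
property of the normal forms are obtained as consequences.
\end{abstract}

\paragraph{Keywords:} quadrirational map, Yang--Baxter map, pencil of conics,
3D consistency

\section{Introduction}\label{s:intro}

A rational map $F:(x,y)\mapsto(u,v)$ of $\CP^1\times\CP^1$ to itself is
{\itbf quadrirational} if each of the pairs $(u,v)$, $(u,y)$, $(x,v)$
determines the other two variables rationally. In other words,
\begin{equation}\label{K}
 K:=\C(x,y)=\C(u,v)=\C(u,y)=\C(x,v).
\end{equation}
The maps $(u,y)\mapsto(x,v)$ and $(x,v)\mapsto(u,y)$ are the {\it companions}
of $F$. This notion goes back to Etingof \cite{E}, and its name to Adler,
Bobenko and Suris \cite{ABS}. It arose in the study of Yang--Baxter maps
\cite{D,V1}, that is, of solutions of
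\begin{equation}\label{YB}
 R_{23}\circ R_{13}\circ R_{12}=R_{12}\circ R_{13}\circ R_{23},
\end{equation}
where $R_{ij}$ acts on the factors $i$ and $j$ of a triple product.

Two generators of a rational function field in one variable are
fractional-linear functions of each other. Hence (\ref{K}) implies
\begin{equation}\label{map}
 u=\frac{a(y)x+b(y)}{c(y)x+d(y)}\,,\qquad
 v=\frac{A(x)y+B(x)}{C(x)y+D(x)}\,,
\end{equation}
where each fraction has a nonzero determinant and four polynomial coefficients
without a common factor. The map is of {\itbf subclass [2:2]} if the highest
degree of the coefficients equals 2 in both fractions. Two maps are
{\it equivalent} if they differ by independent M\"obius transformations of
$x,y,u,v$. The main result of \cite{ABS} is the following.

\begin{theorem}\label{th:class}
Every quadrirational map of subclass {\rm[2:2]} is equivalent to a map from
exactly one of the following five families, with constant $\a,\b$:
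\begin{align}
\tag{$F_\I$}
 u&=\a yP, & v&=\b xP, &
 P&=\frac{(1-\b)x+\b-\a+(\a-1)y}{\b(1-\a)x+(\a-\b)xy+\a(\b-1)y},\\
\tag{$F_\II$}
 u&=\frac y\a P, & v&=\frac x\b P, & P&=\frac{\a x-\b y+\b-\a}{x-y},\\
\tag{$F_\III$}
 u&=\frac y\a P, & v&=\frac x\b P, & P&=\frac{\a x-\b y}{x-y},\\
\tag{$F_\IV$}
 u&=yP, & v&=xP, & P&=1+\frac{\b-\a}{x-y},\\
\tag{$F_\V$}
 u&=y+P, & v&=x+P, & P&=\frac{\a-\b}{x-y}.
\end{align}
\end{theorem}

We write $F_\cT(\a,\b)$ for these maps, $\cT=\I,\dots,\V$. Their importance
is due to a second result of \cite{ABS}.

\begin{theorem}\label{th:YB}
For each $\cT$, the maps $R_{ij}=F_\cT(\a_i,\a_j)$ satisfy (\ref{YB}) and are
3D consistent, identically in the variables and in $\a_1,\a_2,\a_3$.
\end{theorem}

Theorem \ref{th:class} is proved in \cite[Sect.~5--7]{ABS} through the
singularities of the map. Cancellations of simple, double, triple and
quadruple zeros in the companion maps are examined in turn. This attaches jets
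of curves to the singular points, and the M\"obius invariants of the jets are
determined. For each of the five types, the map is then recovered from a
system of 16 linear equations in 12 unknowns. A separate computation
identifies the answers with the {\it chord maps} of pairs of conics, which we
recall in Sect.~\ref{s:conics}. The later accounts known to us
\cite{BS,V2,PSTV} rely on this proof.

Here the conics come first. We prove directly, and for all types at once:

\begin{theorem}\label{th:chord}
Every quadrirational map of subclass {\rm[2:2]} becomes the chord map of a
pair of conics after M\"obius transformations of $u$ and $v$.
\end{theorem}

The reason is that $K$ is a quadratic extension both of $\C(y,v)$ and of
$\C(x,u)$, and that the two Galois involutions can be normalized to be
$x\leftrightarrow u$ and $y\leftrightarrow v$ (Sect.~\ref{s:inv}). Theorem
\ref{th:class} follows by placing common points of the conics at $\infty$, $0$
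and $1$ (Sect.~\ref{s:five}). This completes the classification, and only
Gauss's lemma and basic facts on rational function fields are used. The
remaining sections recover the other two main statements of \cite{ABS}: the
characterization of the maps by singularity data (Sect.~\ref{s:sing}) and
Theorem \ref{th:YB} (Sect.~\ref{s:3d}).

No result of \cite{ABS} is assumed, but several ideas are taken from there.
These are the chord construction, the elimination of $v$ in Lemma
\ref{l:conj} (the lemma is a field-theoretic form of the first half of
\cite[Theorem~8]{ABS}), and the incidence argument of Sect.~\ref{s:3d}. The
symmetric equations in Table \ref{tab:sys} are also known as properties of the
normal forms. Kassotakis and Nieszporski \cite{KN} derive relations of this
kind as invariants with separated variables, and Atkinson and Yamada
\cite{A,AY} write $F_\I,F_\II,F_\IV$ in terms of symmetric functions. Our
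contribution is to deduce such equations from quadrirationality alone, by
using both involutions together, and to base the classification on them.

\section{Chord maps of pairs of conics}\label{s:conics}

A {\it parametrized conic} is a map $X(t)=(p_0(t):p_1(t):p_2(t))$ from $\CP^1$
to $\CP^2$, where $p_0,p_1,p_2$ is a basis of the polynomials of degree
$\le2$. Let $X$ and $Y$ be parametrized conics with different images. For
generic $x,y$, the line through $X(x)$ and $Y(y)$ meets the conics in two more
points $X(u)$ and $Y(v)$. We call $(x,y)\mapsto(u,v)$ the {\itbf chord map}.
It is rational, because one root of a quadratic equation determines the other
rationally. The construction is symmetric under $x\leftrightarrow u$ and under
$y\leftrightarrow v$. So the map is quadrirational, and its inverse and its
companions are given by the same formulas as the map itself.

Choose coordinates $(W_0:W_1:W_2)$ in which $Y(y)=(1:y:y^2)$. The line through
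$Y(y)$ and $Y(v)$ is $yvW_0-(y+v)W_1+W_2=0$. Therefore the chord map is
characterized by the following identity in $t$, with a factor $k\in K^\times$:
\begin{equation}\label{chord}
 p_0(t)\,yv-p_1(t)(y+v)+p_2(t)=k\,(t-x)(t-u).
\end{equation}
At $t=x$ it gives
\begin{equation}\label{v}
 v=\frac{p_1(x)y-p_2(x)}{p_0(x)y-p_1(x)}\,.
\end{equation}
A similar formula holds for $u$, so chord maps are of subclass [2:2]. The
determinant of the fraction (\ref{v}) is
\[
 R=p_0p_2-p_1^2.
\]
This is also the equation $W_0W_2-W_1^2$ of the second conic, evaluated on the
first one. Thus $R\not\equiv0$ means that the conics are different, and the
roots $\xi$ of $R$ correspond to their common points $X(\xi)=Y(\eta)$. We
regard $R$ as a binary quartic, with a root of multiplicity $4-\deg R$ at
$\infty$.

\section{Quadrirational maps and their two involutions}\label{s:inv}

Let $F$ be any quadrirational map of subclass [2:2]. Clear the denominators in
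(\ref{map}):
\begin{align*}
 \phi(x,y,u)&=(c(y)x+d(y))u-a(y)x-b(y),\\
 \Phi(y,x,v)&=(C(x)y+D(x))v-A(x)y-B(x).
\end{align*}
The polynomial $\phi$ is irreducible over $\C(y)$, since $ad-bc\ne0$, and has
no factor depending on $y$ alone. By Gauss's lemma it is irreducible, and it
divides every polynomial relation among the elements $x,y,u$ of $K$. Its
degree in $y$ is 2. Hence $x,u$ are algebraically independent and
$[K:\C(x,u)]=2$. The same reasoning applies to $\Phi$ and $\C(y,v)$. Let
$\sigma$ and $\tau$ be the nontrivial automorphisms of $K$ over $\C(x,u)$ and
over $\C(y,v)$, respectively.

\begin{lemma}\label{l:conj}
The element $\tau(x)$ is a M\"obius function of $u$, and $\sigma(y)$ is a
M\"obius function of $v$, both with constant coefficients.
\end{lemma}

\begin{proof}
Put $w=\tau(x)$. Then $w\ne x$, since $\tau$ fixes $y$ and is not the
identity. By (\ref{K}), $v$ is a fractional-linear function of $y$ over
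$\C(x)$ and also over $\C(u)$. Thus
\[
 v=\frac{N(x,y)}{M(x,y)}=\frac{\hat N(u,y)}{\hat M(u,y)},
\]
with polynomials $N,M,\hat N,\hat M$ of degree $\le1$ in $y$. Consider the
polynomial in three indeterminates
\[
 \Psi(x,y,u)=N(x,y)\hat M(u,y)-M(x,y)\hat N(u,y).
\]
It is nonzero, for otherwise $v$ would depend on $y$ alone. It vanishes at the
elements $x,y,u$ of $K$, so $\phi$ divides it. Since
$\deg_y\Psi\le2=\deg_y\phi$, we get
\[
 \Psi=\mu(x,u)\,\phi,\qquad \mu\not\equiv0 .
\]
Applying $\tau$ to the first expression for $v$ gives $v=N(w,y)/M(w,y)$, whence
$\Psi(w,y,u)=0$. But $\phi(w,y,u)\ne0$, because $\phi(t,y,u)$ is a polynomial
of degree one in $t$ with the root $x$. Therefore $\mu(w,u)=0$.

So each of $w,u$ is algebraic over the field generated by the other. Both
$\C(u)$ and $\C(w)$ are algebraically closed in $K$, since
$K=\C(u)(y)=\C(w)(y)$ with $y$ transcendental. Hence $\C(w)=\C(u)$, which is
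the first claim. The second follows on exchanging $(x,u)$ with $(y,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chord}]
By the lemma we may take $\tau(x)$ and $\sigma(y)$ as new $u$ and $v$. This
changes neither the two subfields nor the involutions. Now $\tau$ exchanges
$x$ with $u$, and $\sigma$ exchanges $y$ with $v$.

Apply $\tau$ to the relation $\Phi(y,x,v)=0$. We see that the quadratic
polynomial $\Phi(y,t,v)$ has the roots $t=x$ and $t=u$, so that
\[
 \Phi(y,t,v)=k\,(t-x)(t-u),\qquad k\in K^\times.
\]
Apply $\sigma$ to the same relation. We obtain $\Phi(v,x,y)=0$, so the
polynomial $\Phi(v,x,y)$ is a multiple of $\Phi(y,x,v)$, and hence equals
$\pm\Phi(y,x,v)$. The minus sign would make $\Phi$ divisible by $y-v$, which
contradicts its irreducibility. Thus $\Phi$ is symmetric in $y,v$:
\[
 \Phi(y,t,v)=p_0(t)\,yv-p_1(t)(y+v)+p_2(t),\qquad \deg p_j\le2 .
\]
This is (\ref{chord}). The coefficient matrix of $p_0,p_1,p_2$ expresses $k$,
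$k(x+u)$, $kxu$ linearly through $yv$, $y+v$, $1$. The former three elements
are linearly independent over $\C$, so the $p_j$ form a basis. Finally,
$p_0p_2-p_1^2=AD-BC\not\equiv0$, so the two conics are different.
\end{proof}

\section{The five normal forms}\label{s:five}

Call $\a,\b$ {\it admissible} if $\a\ne\b$ and, in addition,
$\a,\b\notin\{0,1\}$ for type I and $\a\b\ne0$ for types II and III. For other
values the formulas of Theorem \ref{th:class} are undefined, or give $u=y$, or
make $u$ or $v$ constant; so they define no quadrirational map. For admissible
values, $F_\cT(\a,\b)$ is the unique solution $(u,v)$ of the system
\begin{equation}\label{sys}
 g_\a(x,u)=g_\b(y,v),\qquad h_\a(x,u)=h_\b(y,v),
\end{equation}
with $g,h$ from Table \ref{tab:sys}. Indeed, one of the two equations says
that $u,v$ have the form given in Theorem \ref{th:class} for some $P$, and the
other is a linear equation for $P$. For type I, for instance, it reads
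$(\b-1)(x-1)(\a yP-1)=(\a-1)(y-1)(\b xP-1)$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
 \cT & g_\a(x,u) & h_\a(x,u) & R(t)\text{ up to a factor}
     & \text{multiplicities}\\
\hline
 \I   & xu/\a & (x-1)(u-1)/(\a-1) & t(t-1)(t-\a) & 1,1,1,1\\
 \II  & \a xu & \a(x+u-1)         & t(t-1)       & 2,1,1\\
 \III & \a xu & \a(x+u)           & t^2          & 2,2\\
 \IV  & xu    & x+u-\a            & t            & 3,1\\
 \V   & xu-\a & x+u               & 1            & 4\\
\hline
\end{array}
\]
\caption{The normal forms as symmetric systems}\label{tab:sys}
\end{table}

\begin{proof}[Proof of Theorem \ref{th:class}]
By Theorem \ref{th:chord}, let $F$ be a chord map. We may still reparametrize
the conics, that is, apply one M\"obius transformation to $x,u$ and another to
$y,v$. Take a root of $R$ of the highest multiplicity, and place the
corresponding common point at $(\xi,\eta)=(\infty,\infty)$. Then
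$X(\infty)=(0:0:1)$, so after scaling the $p_j$ we have
\[
 p_0=e-bt,\qquad p_1=at-d,\qquad p_2=t^2-ct+f,\qquad ae-bd\ne0,
\]
with constants $a,\dots,f$. In (\ref{chord}) we get $k=1$, and therefore
\begin{equation}\label{affine}
 x+u=a(y+v)+b\,yv+c,\qquad xu=d(y+v)+e\,yv+f.
\end{equation}
Affine reparametrizations remain available. Any other common point has finite
$\xi$ and $\eta$, and there $(p_0,p_1,p_2)(\xi)$ is a nonzero multiple of
$(1,\eta,\eta^2)$. So (\ref{chord}) at $t=\xi$ gives
\begin{equation}\label{point}
 (x-\xi)(u-\xi)={\rm const}\cdot(y-\eta)(v-\eta),\qquad{\rm const}\ne0 .
\end{equation}

\paragraph{Type I.} Let $b\ne0$. Then $\deg R=3$, so the root $\infty$ is
simple, and hence all four roots are simple. Place two more common points at
$(0,0)$ and $(1,1)$. By (\ref{point}),
\[
 xu=e\,yv,\qquad (x-1)(u-1)=\k\,(y-1)(v-1),\qquad e\k\ne0 .
\]
Substitute this into the identity
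\begin{equation}\label{lagrange}
 (t-x)(t-u)=t(t-1)+(1-t)\,xu+t\,(x-1)(u-1).
\end{equation}
We find $p_0=e(1-t)+\k t$, $p_1=\k t$, $p_2=t(t-1)+\k t$, whence
\[
 R=t(t-1)\bigl((\k-e)t+e(1-\k)\bigr).
\]
Let $\a\ne0,1,\infty$ be the fourth root, and put $\b=\a/e$. The equation
$R(\a)=0$ becomes $\k(\b-1)=\a-1$. Thus $e=\a/\b$ and $\k=(\a-1)/(\b-1)$, and
we have the system (\ref{sys}) of type I.

\medskip
From now on let $b=0$, so that $ae\ne0$. Scaling $y,v$ multiplies $a$ by a
factor and $e$ by its square, so we can arrange $e=a$. Then
\[
 R=a(t^2-ct+f)-(at-d)^2 .
\]

\paragraph{Types II, III, IV.} Suppose that $R$ has a finite root. Translate
the corresponding common point to $(0,0)$. Then $d=f=0$, and
\[
 xu=a\,yv,\qquad x+u=a(y+v)+c,\qquad R=at\bigl((1-a)t-c\bigr).
\]
Since $R\not\equiv0$, there are three possibilities.
\begin{itemize}\setlength{\itemsep}{0pt}
\item $a\ne1$, $c\ne0$. A common scaling of all four variables makes $c=1-a$.
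      This is (\ref{sys}) of type II, with $\b/\a=a$.
\item $a\ne1$, $c=0$. This is (\ref{sys}) of type III, with $\b/\a=a$.
\item $a=1$, $c\ne0$. This is (\ref{sys}) of type IV, with $\a-\b=c$.
\end{itemize}

\paragraph{Type V.} Otherwise $R$ is a nonzero constant, so $a=1$, $c=2d$ and
$R=f-d^2$. In the variables $x-d$, $u-d$, which we again call $x,u$, equations
(\ref{affine}) read
\[
 x+u=y+v,\qquad xu=yv+f-d^2.
\]
This is (\ref{sys}) of type V, with $\a-\b=f-d^2$.

\medskip
It remains to distinguish the families. The formulas for $R$ just obtained
apply to all admissible $\a,\b$, and they give the last two columns of Table
\ref{tab:sys}. Now $R$ is the determinant of the second fraction in
(\ref{map}). M\"obius transformations of $y$ and $v$ multiply it by a
constant, those of $u$ do not affect it, and those of $x$ act on it as on a
binary quartic. So the multiplicities of its roots are invariants of the
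equivalence class, and they are different for the five families.
\end{proof}

\section{Maps with prescribed singularities}\label{s:sing}

The classification is also stated in \cite[Theorem~18]{ABS} in terms of
singularity data. We now deduce this version from Theorem \ref{th:chord},
again for all types at once.

Fix a type $\cT$ with multiplicities $m_i$, and consider the four-dimensional
algebra $\cA=\bigoplus_i\C[\epsilon]/(\epsilon^{m_i})$. A {\it datum of type
$\cT$} is a collection of jets
$\xi_i+\dot\xi_i\epsilon+\dots\pmod{\epsilon^{m_i}}$ in $\CP^1$, with distinct
base points $\xi_i$ and with $\dot\xi_i\ne0$ whenever $m_i>1$. We always
choose the coordinates so that the base points are finite. A datum is then an
element $\xi\in\cA$ with the minimal polynomial $\prod(t-\xi_i)^{m_i}$, so
that $1,\xi,\xi^2,\xi^3$ is a basis of $\cA$. In particular $\xi$ satisfies no
quadratic equation, and the only M\"obius transformation fixing it is the
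identity.

We write $\xi\sim\eta$ if a M\"obius transformation takes $\xi$ to $\eta$. In
\cite{ABS} this relation is expressed as $q_\cT(\xi)=q_\cT(\eta)$, where
$q_\cT$ is a complete invariant (the cross-ratio, for type I). A map
(\ref{map}) has the {\it singularity data} $(\xi,\eta)$ if the numerators and
denominators of both fractions vanish at $(\xi,\eta)$ in $\cA$. Expanded in
powers of $\epsilon$, these are the conditions of \cite[Sect.~5]{ABS}.

\begin{theorem}\label{th:sing}
Let $\xi,\eta,\xi',\eta'$ be data of type $\cT$, attached to $x,y,u,v$,
respectively. Consider quadrirational maps of subclass {\rm[2:2]} with the
singularity data $(\xi,\eta)$ whose companions $(u,y)\mapsto(x,v)$ and
$(x,v)\mapsto(u,y)$ have the singularity data $(\xi',\eta)$ and $(\xi,\eta')$.
Such a map exists if and only if
\[
 \xi\sim\xi',\qquad \eta\sim\eta',\qquad \xi\not\sim\eta .
\]
It is then unique, and it is of type $\cT$.
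\end{theorem}

\begin{proof}
The numerator and denominator of (\ref{v}) vanish at $(\xi,\eta)$ exactly when
\begin{equation}\label{data}
 p_j(\xi)=c\,\eta^j,\qquad j=0,1,2,
\end{equation}
for some $c\in\cA$. This $c$ is a unit, because the $p_j$ have no common zero.
So (\ref{data}) says that $X(\xi)=Y(\eta)$ as projective points with
coordinates in $\cA$. The condition is symmetric in the two conics, and hence
the fraction for $u$ leads to the same one.

Suppose that the required map exists, and make it a chord map by M\"obius
transformations of $u$ and $v$. The companions are then given by the same
formulas, so $X(\xi')=Y(\eta)=X(\xi)=Y(\eta')$. Thus these transformations
take $\xi'$ to $\xi$ and $\eta'$ to $\eta$, and the first two conditions are
necessary. We may therefore assume from the start that $\xi'=\xi$ and
$\eta'=\eta$. The two transformations are then identities, and the required
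maps are precisely the chord maps satisfying (\ref{data}).

Let $V_\xi$ be the span of $1,\xi,\xi^2$. Bases $p_0,p_1,p_2$ satisfying
(\ref{data}) correspond bijectively to units $c$ with $cV_\eta=V_\xi$. We find
these units by a standard duality. Let $\lambda_\xi:\cA\to\C$ be the
coefficient of $\xi^3$, so that $V_\xi=\ker\lambda_\xi$. The bilinear form
$\lambda_\xi(rs)$ on $\cA$ is nondegenerate, since $\lambda_\xi(\xi^{i+j})$ is
$0$ for $i+j<3$ and $1$ for $i+j=3$. Hence there is a unique $c$ with
$\lambda_\eta(s)=\lambda_\xi(cs)$ for all $s$. It is a unit, because the form
$\lambda_\eta(rs)$ is nondegenerate too. Comparing kernels gives
$cV_\eta=V_\xi$. Any other such unit defines a functional with the kernel
$V_\eta$, and so is a scalar multiple of $c$. Thus exactly one parametrized
conic $X$ satisfies (\ref{data}).

This conic defines a chord map unless its image is that of $Y$, that is, unless
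$X=Y\circ m$ with a M\"obius transformation $m$. If $X=Y\circ m$, then
$\eta=m(\xi)$. Conversely, if $\eta=m(\xi)$, then $Y\circ m$ satisfies
(\ref{data}) and so equals $X$. Hence the map exists exactly when
$\xi\not\sim\eta$. In this case $R\not\equiv0$ and $R(\xi)=0$ by (\ref{data}),
so $R$ is proportional to $\prod(t-\xi_i)^{m_i}$ and the type is $\cT$.
\end{proof}

\section{3D consistency and the Yang--Baxter equation}\label{s:3d}

Given $x,y,z$, put $(x_2,y_1)=R_{12}(x,y)$, $(x_3,z_1)=R_{13}(x,z)$ and
$(y_3,z_2)=R_{23}(y,z)$. The maps are {\it 3D consistent} if there are
$x_{23},y_{13},z_{12}$ such that
\[
 R_{12}(x_3,y_3)=(x_{23},y_{13}),\quad
 R_{13}(x_2,z_2)=(x_{23},z_{12}),\quad
 R_{23}(y_1,z_1)=(y_{13},z_{12}).
\]

The systems (\ref{sys}) display the relevant pencils of conics. For
$X_\a(t)=(W_0:W_1:W_2)$ as in Table \ref{tab:pencil},
\[
 W_0+g_\a(x,u)W_1-h_\a(x,u)W_2={\rm const}\cdot(t-x)(t-u);
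\]
for type I this is (\ref{lagrange}), and for the other types it is immediate.
So $g_\a,h_\a$ are coordinates of the line through $X_\a(x)$ and $X_\a(u)$,
and (\ref{sys}) says that $F_\cT(\a,\b)$ is the chord map of $X_\a$ and
$X_\b$. The equations in the last column are linear in $\a$. Hence the conics
of each type lie in one pencil.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
 \cT & X_\a(t) & \text{equation of the conic}\\
\hline
 \I   & (t(t-1):\a(1-t):(1-\a)t) & W_1W_2+\a W_0W_2+(1-\a)W_0W_1=0\\
 \II  & (\a t(t-1):1:t)          & W_0W_1=\a W_2(W_2-W_1)\\
 \III & (\a t^2:1:t)             & W_0W_1=\a W_2^2\\
 \IV  & (t^2-\a t:1:t)           & W_0W_1=W_2^2-\a W_1W_2\\
 \V   & (t^2+\a:1:t)             & W_0W_1=W_2^2+\a W_1^2\\
\hline
\end{array}
\]
\caption{The five pencils}\label{tab:pencil}
\end{table}

\begin{proof}[Proof of Theorem \ref{th:YB}]
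We use a symmetric form of the argument for \cite[Theorem~5]{ABS}. Both claims
are identities of rational functions, so all variables and parameters may be
taken generic. Scale the equations $Q_1,Q_2,Q_3$ of the three conics so that
$Q_1+Q_2+Q_3=0$. Let $X,Y,Z$ be their points with parameters $x,y,z$, and let
$a,b,c$ be linear forms defining the lines $YZ$, $ZX$, $XY$.

Since $Q_1(X)=Q_2(Y)=0$, we can write $Q_1=bb'-cc'$ and $Q_2=cc''-aa'$ with
linear forms $a',b',c',c''$. Since $Q_3(Z)=0$, the form $c''-c'$ vanishes at
$Z$, so it is a combination of $a$ and $b$. Its $b$-term can be absorbed into
$c'$ by changing $b'$, and its $a$-term into $c''$ by changing $a'$. We arrive
at
\[
 Q_1=bb'-cc',\qquad Q_2=cc'-aa',\qquad Q_3=aa'-bb'.
\]

Write $[rs]$ for the common point of lines $r$ and $s$. The line $c$ meets
$Q_1$ in $[bc],[b'c]$ and meets $Q_2$ in $[ca],[ca']$, and similarly for the
other five lines. This gives a simple rule. Applied to two such points on a
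common line, $R_{ij}$ keeps the letter of that line and adds or removes the
prime on the other two letters. (The two points are distinct in each use
below, since they form a generic point of $Q_i\times Q_j$.)

Starting from $X=[bc]$, $Y=[ca]$, $Z=[ab]$, the rule gives
\begin{gather*}
 (X_2,Y_1)=([b'c],[ca']),\quad (X_3,Z_1)=([bc'],[a'b]),\quad
 (Y_3,Z_2)=([c'a],[ab']).
\end{gather*}
A second application gives $X_{23}=[b'c']$, $Y_{13}=[c'a']$, $Z_{12}=[a'b']$,
each in two ways. This is 3D consistency. Finally, $(X_2,Y,Z)$ is a generic
triple, and the two sides of (\ref{YB}) act on it as follows:
\begin{align*}
 ([b'c],[ca],[ab])
 &\overset{R_{12}}\longmapsto([bc],[ca'],[ab])
  \overset{R_{13}}\longmapsto([bc'],[ca'],[a'b])
  \overset{R_{23}}\longmapsto([bc'],[c'a'],[a'b']),\\
 ([b'c],[ca],[ab])
 &\overset{R_{23}}\longmapsto([b'c],[c'a],[ab'])
  \overset{R_{13}}\longmapsto([b'c'],[c'a],[a'b'])
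  \overset{R_{12}}\longmapsto([bc'],[c'a'],[a'b']).
\end{align*}
The results agree.
\end{proof}

\section{Concluding remarks}\label{s:end}

The hypothesis [2:2] enters the proof in two ways. It provides the two
involutions, and it forces the cofactor $\mu$ in Lemma \ref{l:conj} to be
independent of $y$. The subclasses [1:1] and [1:2], which lie outside Theorem
\ref{th:class}, are discussed in \cite[Appendix~C]{ABS}.

Theorem \ref{th:YB} concerns the normal forms and not their equivalence
classes: independent M\"obius transformations of the four variables destroy
(\ref{YB}) in general. The representatives that retain it are studied in
\cite{PSTV}.

\end{document}
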